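\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EG}[THM]{Example}
\numberwithin{equation}{section}
\newcommand{\x}{\mathbf{x}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Represented matroids and top powers]{Recovering a represented matroid
from the top powers in its algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field $k$ of characteristic zero, the rows of a $d$-by-$m$ matrix of
rank $d$ generate a subalgebra of
$k[x_{1},\ldots,x_{m}]/(x_{1}^{2},\ldots,x_{m}^{2})$.  Wagner proved that
this algebra determines the matrix up to linear equivalence.  We give a short
proof: the $m$-th power map of the algebra is the defining polynomial of the
associated hyperplane arrangement, and this polynomial factors uniquely.
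Isomorphisms are not required to preserve the grading.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero, and let
$B:=k[x_{1},\ldots,x_{m}]/(x_{1}^{2},\ldots,x_{m}^{2})$, graded by degree.
Read a row vector $(c_{1},\ldots,c_{m})$ as the element
$\sum_{j}c_{j}x_{j}$ of $B_{1}$.  The rows of a $d$-by-$m$ matrix $M$ then
generate a graded subalgebra $A(M)$ of $B$, whose degree one part $A_{1}(M)$
is the rowspace of $M$.  These algebras were introduced by Wagner
\cite{W1,W2} and by Postnikov, Shapiro, and Shapiro \cite{PSS}, and are now
called external zonotopal algebras \cite{HR}.

Matrices $M$ and $N$ are \emph{linearly equivalent} when $N=QMP$ with $Q$
invertible and $P$ \emph{monomial}, that is, the product of a permutation
matrix and an invertible diagonal matrix.  Such matrices represent the same
matroid, up to the labelling of its elements.  The main theorem of \cite{W2}
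classifies the algebras $A(M)$ by linear equivalence.  The first example below
gives its geometric meaning, and the second shows the idea of our proof.

\begin{EG}
Let $\HH$ be a multiset of $m$ linear hyperplanes in $k^{d}$ with
intersection $\{0\}$; we call this an \emph{arrangement}.  Equations for the
hyperplanes form the columns of a $d$-by-$m$ matrix $M$ of rank $d$ with no
zero columns, and we write $A(\HH):=A(M)$.  Two such matrices are linearly
equivalent exactly when an element of $GL(k^{d})$ carries one arrangement to
the other.
\end{EG}

\begin{EG}
For $u\in k\smallsetminus\{0,1\}$, the rows $f_{1},f_{2}$ of
$$\left[\begin{array}{cccc}1&0&1&1\\ 0&1&1&u\end{array}\right]$$
satisfy
$$(z_{1}f_{1}+z_{2}f_{2})^{4}
=24\,z_{1}z_{2}(z_{1}+z_{2})(z_{1}+uz_{2})\,x_{1}x_{2}x_{3}x_{4}$$
for all $z_{1},z_{2}\in k$.  The left side is computed inside the algebra,
and the four columns can be read off from the factors on the right.
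\end{EG}

The earlier proofs recover the columns from the function $\nu(f)$ which counts
the nonzero coefficients of $f\in A_{1}(M)$.  Wagner \cite[Theorem 1.10]{W2}
uses a deletion/contraction exact sequence to find generators and relations
for $A(M)$, deduces that graded isomorphisms preserve $\nu$, and finishes with
a lemma reconstructing a multiset of lines from the number lying in each
hyperplane.  (We follow the numbering used in the text of the 1998 preprint.)
This last step is a version for infinite fields of the extension theorem of
MacWilliams \cite{Mac}.  Shapiro and Vaintrob \cite{SV} note that the ungraded
statement follows from the graded one by a general fact about algebras
generated in degree one.  The closest work to ours is that of Nenashev
\cite{Ne}, over the real numbers.  He needs no relations, since he reads $\nu$
from orders of nilpotence, and he treats ungraded isomorphisms by passing to
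the linear parts of suitably chosen generators.  He then builds a finite set
of candidate columns, and finds their multiplicities by comparing generic
linear combinations and inverting over a partial order.

Our proof uses neither $\nu$ nor any reconstruction from counts.  Its
ingredients are familiar.  The dual of $A(M)$ is known to be spanned by
products of the linear forms given by the columns \cite{AP,Be,HR,PSS}, and
identity (2.1) below is essentially the top degree case of this duality.
Attaching a form to the top degree of a graded algebra goes back to Macaulay's
inverse systems, and the form which appears here is the usual defining
polynomial of an arrangement \cite{OT}.  What we add is the observation, which
we have not seen elsewhere, that factoring this one form proves the
classification.

Section 2 contains the whole proof (Theorem 2.2), and relies on none of the
works just cited.  Section 3 is a supplement, in which we show that every
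isomorphism, graded or not, is the restriction of an automorphism of $B$
(Corollary 3.2).

\section{Algebraic Structure}

Write $[m]:=\{1,\ldots,m\}$ and $\omega:=x_{1}\cdots x_{m}$.  The nilpotent
elements of $B$ are those with constant term zero.  The \emph{linear part} of
an element of $B$ is its component of degree one.  For any $d$-by-$m$ matrix
$M=(m_{ij})$, define polynomials in $k[z_{1},\ldots,z_{d}]$ by
$$\ell_{j}:=\sum_{i=1}^{d}m_{ij}z_{i}\qquad\text{and}\qquad
F_{M}:=\ell_{1}\ell_{2}\cdots\ell_{m}.$$
Thus $pM=\sum_{j}\ell_{j}(p)x_{j}$ for each row vector $p\in k^{d}$.

\begin{LMA}
Let $M$ be a $d$-by-$m$ matrix.  If $a\in B$ is nilpotent with linear part
$pM$, then
\begin{equation}
a^{m}=m!\,F_{M}(p)\,\omega.
\end{equation}
If $M$ has no zero columns, then $\omega\in A(M)$, and $m$ is the largest
exponent for which some nilpotent element of $A(M)$ has a nonzero power.
\end{LMA}
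\begin{proof}
Since $B$ vanishes in degrees above $m$, we have $a^{m+1}=0$ and
$a^{m}=(pM)^{m}$.  In the expansion of $(pM)^{m}$ only the $m!$ terms which
use each $x_{j}$ once survive, giving (2.1).  If $M$ has no zero columns then
$F_{M}\neq 0$, so $F_{M}(p)\neq 0$ for some $p$, as $k$ is infinite.  For
this $p$, the element $(pM)^{m}$ of $A(M)$ is a nonzero multiple of $\omega$.
\end{proof}

\begin{THM}[Wagner]
For $d$-by-$m$ matrices $M$ and $N$ of rank $d$ over $k$, the $k$-algebras
$A(M)$ and $A(N)$ are isomorphic if and only if $M$ and $N$ are linearly
equivalent.  Moreover, for every isomorphism $\phi:A(M)\to A(N)$ there is a
monomial matrix $P$ such that $\phi(pM)$ has linear part $pMP$ for all
$p\in k^{d}$.
\end{THM}
\begin{proof}
A monomial matrix $P$ permutes and rescales the $x_{j}$, so $f\mapsto fP$
extends from $B_{1}$ to a graded automorphism of $B$.  If $N=QMP$ with $Q$
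invertible, this automorphism carries the rowspace of $M$ onto that of $N$,
and hence $A(M)$ onto $A(N)$.

Conversely, let $\phi:A(M)\to A(N)$ be an isomorphism.  Deleting a zero column
together with its variable does not change the algebra, so by Lemma 2.1 the
matrices $M$ and $N$ have equally many nonzero columns.  We may therefore
pair off their zero columns and delete them.  Now $F_{M}\neq 0$ and
$\omega\in A(M)$.

The element $\phi(pM)$ is nilpotent.  Its linear part lies in the rowspace of
$N$ and depends linearly on $p$, so it equals $pLN$ for some fixed $d$-by-$d$
matrix $L$.  Applying (2.1) to both sides of $\phi((pM)^{m})=\phi(pM)^{m}$
and cancelling $m!$ gives
$$F_{M}(p)\,\phi(\omega)=F_{LN}(p)\,\omega\qquad\text{for all }p\in k^{d}.$$
Any $p$ with $F_{M}(p)\neq 0$ shows that $\phi(\omega)=c\,\omega$ for some
$c\in k$, and $c\neq 0$ since $\phi$ is injective.  As $k$ is infinite,
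$$F_{LN}=c\,F_{M}\neq 0$$
in $k[z_{1},\ldots,z_{d}]$.  By unique factorization, the $m$ linear factors
on the two sides agree up to order and nonzero scalars.  That is, $LN=MP$ for
a monomial matrix $P$.  Since $MP$ has rank $d$, the matrix $L$ is invertible,
and $N=L^{-1}MP$.
\end{proof}

The first paragraph of the proof produces a graded isomorphism, so the graded
and ungraded classifications coincide.  For arrangements, the sizes need not
be fixed in advance.

\begin{CORO}
Arrangements $\HH$ and $\HH'$ have isomorphic algebras if and only if a linear
isomorphism of their ambient spaces carries $\HH$ to $\HH'$, with
multiplicities.
\end{CORO}
\begin{proof}
The algebra $A(\HH)$ determines $m$ by Lemma 2.1.  It also determines
$d=\dim_{k}A_{+}/A_{+}^{2}$, in which $A_{+}$ is its ideal of nilpotent
elements.  Now apply Theorem 2.2 and Example 1.1.
\end{proof}

The proof of Theorem 2.2 asks only two things of the field: that $m!\neq 0$,
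and that no nonzero polynomial of degree at most $m$ vanishes on all of
$k^{d}$.  Both hold in any characteristic greater than $m$, so the theorem
does as well.  It fails in all the remaining characteristics.

\begin{EG}
Let $k$ have prime characteristic $q\leq m$, and put $f:=x_{1}+\cdots+x_{n}$
with $q-1\leq n\leq m$.  Then $f^{q-1}\neq 0$ and $f^{q}=0$, so $f$ generates
a copy of $k[z]/(z^{q})$.  The choices $n=q-1$ and $n=m$ give $1$-by-$m$
matrices which have isomorphic algebras but are not linearly equivalent.
\end{EG}

\section{Extension of isomorphisms}

We return to characteristic zero.  By Theorem 2.2, a graded isomorphism
$A(M)\to A(N)$ is the restriction of the automorphism of $B$ given by $P$.
This is how Corollary 1.11 of \cite{W2} is obtained there.  To extend the
isomorphisms which do not preserve degree we need one more lemma.  For
$S\subseteq[m]$, let $\x^{S}:=\prod_{j\in S}x_{j}$.

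\begin{LMA}
Let $a\in B$ have linear part $f=\sum_{j\in T}c_{j}x_{j}$, with $c_{j}\neq 0$
for all $j\in T$, and let $t:=\#T$.  If $a^{t+1}=0$, then $a$ lies in the
ideal $(x_{j}:\ j\in T)$.
\end{LMA}
\begin{proof}
Write $a=v+w$, with $v$ in this ideal and $w$ involving only the variables
outside $T$.  Then $v^{t+1}=0$, and $w$ has no terms of degree zero or one.
Suppose that $w\neq 0$, and let $w_{e}$ be its nonzero component of least
degree $e\geq 2$.  For $2\leq i\leq t+1$, every term of $v^{t+1-i}w^{i}$ has
degree at least $t+1-i+ie>t+e$.  By the binomial theorem, the component of
$a^{t+1}$ of degree $t+e$ is therefore
$$(t+1)f^{t}w_{e}=(t+1)!\,\Big(\prod_{j\in T}c_{j}\Big)\x^{T}w_{e}.$$
This is nonzero because $\x^{T}$ and $w_{e}$ share no variable, contrary to
$a^{t+1}=0$.
\end{proof}

\begin{CORO}
If two subalgebras of $B$ are generated by linear forms, then every
$k$-algebra isomorphism between them is the restriction of an automorphism of
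$B$.
\end{CORO}
\begin{proof}
The two algebras have the same value of $d=\dim_{k}A_{+}/A_{+}^{2}$, so the
isomorphism has the form $\phi:A(M)\to A(N)$ of Theorem 2.2.  After composing
with the automorphism of $B$ given by $P^{-1}$, we may assume that $\phi(pM)$
has linear part $pM$.  Thus
$$\phi(pM)=\sum_{\varnothing\neq S\subseteq[m]}\lambda_{S}(p)\,\x^{S}$$
for linear forms $\lambda_{S}$ on $k^{d}$, with $\lambda_{\{j\}}=\ell_{j}$.

Suppose that $\ell_{j}(p)=0$ for all $j\in S$, so that
$T:=\{j:\ \ell_{j}(p)\neq 0\}$ is disjoint from $S$.  From $(pM)^{\#T+1}=0$
we get $\phi(pM)^{\#T+1}=0$, and Lemma 3.1 gives $\lambda_{S}(p)=0$.  Hence
$\lambda_{S}$ vanishes on the common kernel of $\{\ell_{j}:\ j\in S\}$, and
so $\lambda_{S}=\sum_{j\in S}c_{S,j}\ell_{j}$ for some scalars $c_{S,j}$,
where we take $c_{\{j\},j}=1$.  Put
$$\theta(x_{j}):=\sum_{S\ni j}c_{S,j}\,\x^{S}.$$
This is a multiple of $x_{j}$, so its square is zero and $\theta$ defines a
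$k$-algebra endomorphism of $B$.  It sends each $\x^{S}$ to $\x^{S}$ plus
terms of higher degree, and so is bijective.  Finally,
$\theta(pM)=\sum_{j}\ell_{j}(p)\theta(x_{j})=\phi(pM)$ for all $p$, and the
elements $pM$ generate $A(M)$.
\end{proof}

\end{document}
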